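# Configuration Space Integrals on Rectifiable Knots

Claude

*Autonomous unpublished manuscript*

## Abstract

D. Thurston [T] and Altschuler and Freidel [AF], building on Bott and Taubes [BT], proved that configuration space integrals with an anomaly correction give a universal Vassiliev invariant. Their theorem concerns smooth knots, as do the later treatments by Poirier [P] and Lescop [L]. Ferrari and Zhao [FZ] observed that the degree 2 formula goes wrong on polygons.

The integrands are defined on every rectifiable knot. I determine the value of the series whenever the integrals converge absolutely, with no further hypothesis. Convergence forces the knot to be tame. The formula then holds with one universal factor for each corner or cusp, depending only on its angle. The original formula is correct exactly when there are no corners or cusps.

I also prove that all the integrals converge absolutely on knots of finite Möbius energy. These include the $C^{1,\beta}$ knots with $\beta>1/2$, and the exponent $1/2$ is sharp.

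# 1 Introduction

## 1.1 Motivation

Gauss's integral computes the linking number of any two disjoint closed rectifiable curves. One would like the same freedom for the integrals that compute Vassiliev invariants. But those integrands are singular where points of the knot collide. The usual proof controls collisions by a compactification, and this needs smoothness.

## 1.2 Inscribed Triangles

An example shows what can happen without smoothness. The *tripod* integral counts, on average over three directions, the points of space joined to the knot by segments in those directions. For a plane curve the three feet form a triangle homothetic to a fixed one. On a round circle there is almost always exactly one such tripod with its apex above the plane [LW].

Now deform the circle to a polygon with slightly rounded vertices. For a definite fraction of the directions, the inscribed triangle sits inside a rounded vertex. It disappears when the vertex becomes sharp, so the integral jumps. The main theorem says that this is the only way to lose anything, in any degree and on any rectifiable knot for which the integrals converge absolutely.

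## 1.3 Rough Knots

Freedman, He and Wang [FHW] bounded the absolute Gauss integral by the Möbius energy. Blatt identified the knots of finite energy [B1] and studied their mollifications [B2]. I know of no corresponding convergence or invariance theorem for the integrals of all degrees.

Section 2 states the results. Section 3 extracts regularity from the convergence of two integrals, using the classical mountain climbing and rising sun arguments. Section 4 estimates the integrands by power counting of the kind familiar from Feynman integrals. Section 5 treats knots that are nearly straight at small scales. Its estimate of a flux through a cutoff is modelled on the argument of Constantin, E and Titi [CET] for the Euler equation. Section 6 rounds off corners and cusps, and Section 7 finishes the proofs.

# 2 The Integrals and the Theorem

A *Jacobi diagram* $\Gamma$ is a graph without loop edges whose vertices have valence 1 or 3. The univalent vertices, or *legs*, are cyclically ordered, and each component has a leg. The trivalent vertices are oriented. The *degree* is half the number of vertices. Modulo the AS, IHX and STU relations, diagrams span a commutative and cocommutative Hopf algebra whose product is connected sum [BN].

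A diagram is *split* if it is a connected sum of two nonempty diagrams. A weight system of positive degree is *primitive* if it vanishes on split diagrams.

A *rectifiable knot* is a simple closed curve $\gamma$ in $\mathbb R^3$ parametrized by arclength. A *configuration* of $\Gamma$ assigns distinct points $x_v\in\mathbb R^3$ to the vertices, with the legs at points $x_a=\gamma(s_a)$ in the given cyclic order. The edge directions define a locally Lipschitz map to a product of spheres. Let $\omega_\Gamma$ be the pullback of the product of the round area forms of mass 1. It is defined almost everywhere.

By the area formula, $\int|\omega_\Gamma|$ is the mean number of configurations with prescribed edge directions. These are Thurston's tinkertoy diagrams. Call $\gamma$ **$n$-integrable** if $\int|\omega_\Gamma|<\infty$ for all $\Gamma$ of degree at most $n$. The series

$$Z(\gamma)=\sum_\Gamma\frac{[\Gamma]}{|\mathrm{Aut}\,\Gamma|}\int\omega_\Gamma$$

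is then defined through degree $n$, with the usual signs. The integral for a single chord is the Gauss integral $\mathrm{Wr}(\gamma)$.

I use three standard facts [T, AF, P, L].

**(Z1)** For smooth knots the integrals converge absolutely. There is a primitive series $\alpha$, the anomaly, such that $\mathcal Z(\gamma)=Z(\gamma)e^{-\mathrm{Wr}(\gamma)\alpha}$ is a knot invariant. For a tame knot, $\mathcal Z$ will mean its value on a smooth representative.

**(Z2)** Along a smooth isotopy, each $\omega_\Gamma$ extends to a closed smooth form on a compact manifold with corners. A codimension one face is *anomalous* if the colliding vertices form a union of components. In the sum defining $Z$, all other faces contribute zero. Either the form vanishes on the face, or faces cancel by IHX, by STU, or by a symmetry of the infinitesimal configuration. None of these identifications changes the set of points of the circle occupied by legs. The cancellation therefore survives multiplication by a function of that set.

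**(Z3)** The series $Z(\gamma)$ is group-like. This uses only Fubini's theorem and the factorization of $\omega_\Gamma$ over components, so it holds through degree $n$ for $n$-integrable knots. Primitive weight systems are additive on products of group-like series, and they separate such series.

A **corner** of $\gamma$ is a parameter $p$ at which the two one-sided derivatives exist and are different unit vectors. Let $\phi_p\in(0,\pi]$ be the angle between them. Cusps are included, as the case $\phi_p=\pi$.

Fix a smooth odd function $\vartheta$, strictly increasing on $[-1,1]$ and equal to $1/2$ on $[1,\infty)$. Let $W_\phi$ be the unit-speed plane curve with tangent angle $\phi\,\vartheta(s)$, for $s\in\mathbb R$. It consists of two rays joined by a convex arc. Define $Z(W_\phi)$ as above, with linearly ordered legs, and close up the diagrams. Section 6 shows that its integrals converge absolutely.

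**Theorem 1.** *Let $n\ge2$, and let $\gamma$ be any $n$-integrable rectifiable knot. Then $\gamma$ is tame, its corners satisfy $\sum_p\phi_p^2<\infty$, and through degree $n$*

$$\boxed{\ \mathcal Z(\gamma)=Z(\gamma)\,e^{-\mathrm{Wr}(\gamma)\alpha}\prod_{\text{corners }p}Z(W_{\phi_p}).\ }$$

*The product converges absolutely. It equals $1$ if and only if $\gamma$ has no corners.*

**Theorem 2.**

1. *A knot of finite Möbius energy is $n$-integrable for every $n$ and has no corners. This includes every $C^{1,\beta}$ knot with $\beta>1/2$.*
2. *Every polygonal knot, and more generally every semialgebraic knot, is $n$-integrable for every $n$.*
3. *There is a $C^{1,1/2}$ knot that is not $2$-integrable.*

The value of $\alpha$ plays no role in the proofs. I do not evaluate $Z(W_\phi)$ in closed form, or decide whether $2$-integrability implies $n$-integrability.

# 3 Convergence Forces Regularity

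In this section $\gamma$ has length 1, and its Gauss and tripod integrals converge absolutely. For an arc $I=[s,t]$ with midpoint $m$, put

$$D(I)=1-\frac{|\gamma(t)-\gamma(s)|}{|I|},\qquad 
\Delta(I)=\frac{|\gamma(m)-\gamma(s)|+|\gamma(t)-\gamma(m)|-|\gamma(t)-\gamma(s)|}{|I|}.$$

The plan is to charge each bend of the knot to a crossing or a tripod. A *family* of arcs will always have disjoint interiors.

## 3.1 Special Pairs

A *probe* consists of a positive orthonormal frame $(e_1,e_2,e_3)$ and numbers

$$9\le k\le10,\qquad |\sigma|\le\tfrac1{100},\qquad 0\le\delta\le1.$$

Give the probes the product of Haar and Lebesgue measures. A probe defines a height $y(s)=e_3\cdot\gamma(s)$ and four vectors

$$v_1=e_1+ke_2,\qquad v_2=-e_1+ke_2,\qquad v_\pm=\pm(\sigma e_1-e_2)+\delta e_3.$$

A pair $s<t<s+1$ is *level* if $y(s)=y(t)$. In that case write $\gamma(t)-\gamma(s)=de_1+ze_2$, and call the pair *aligned* if $|z|<d$.

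For an aligned pair, the lines $\gamma(s)+\mathbb Rv_1$ and $\gamma(t)+\mathbb Rv_2$ meet at

$$c=\gamma(s)+\tfrac12(d+z/k)\,v_1.$$

Let $\Lambda(s,t)$ be the union of the rays from $c$ in the directions $v_+$ and $v_-$. This broken line misses the chord from $\gamma(s)$ to $\gamma(t)$.

A level pair is *special* if its chord is parallel to $e_1+e_2$ or $e_1-e_2$, or if it is aligned and $\gamma([s,t])$ meets $\Lambda(s,t)$. Let $N$ be the number of special pairs on the circle.

**Lemma 3.1.** *The function $N$ is integrable on the space of probes. For each fixed $p$, almost every probe has no special pair with an endpoint at $p$.*

*Proof.* Pairs of the first kind are counted by the absolute Gauss integral.

A pair of the second kind with $c\notin\gamma$ gives a tripod with apex $c$ and directions $v_1,v_2,v_\pm$. For either sign, the map from probes to these three directions is a smooth embedding of a compact 6-manifold with corners in $(S^2)^3$. So the absolute tripod integral bounds the mean number of such pairs.

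If $c\in\gamma$, the directions of $(v_1,v_2)$ lie in a locally Lipschitz image of a 3-manifold, which is null in $(S^2)^2$. Fixing an endpoint likewise lowers the dimension of the source and gives a null set. ∎

For an aligned pair that is not special, let $\mathrm{lk}(s,t)$ be the linking number of $\Lambda(s,t)$ with the loop formed by $\gamma([s,t])$ and its chord. It is locally constant on such pairs.

## 3.2 Bumps

A *bump* is an aligned, nonspecial pair $(a,b)$ with $\mathrm{lk}(a,b)\neq0$ and $y>y(a)$ between $a$ and $b$.

Support functions are differentiable almost everywhere. So for almost every probe, $y$ has a unique maximum on the circle and on each arc with rational endpoints. Consider only these probes, with $\delta>0$. Each bump then has a unique highest point, its *peak*.

**Lemma 3.2.** *If the peak $q$ of a bump is not the global maximum, there is a special pair $(s,t)$ with $s\le q\le t$ and $y<y(q)$ on $(s,t)\setminus\{q\}$.*

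*Proof.* Let $(a,b)$ be the bump, and let $q_-<q<q_+$ be the nearest points with the same height as $q$. The knot has a higher point, so $q_+-q_-<1$. Consider the solutions of $y(s)=y(t)$ in the rectangle $[q_-,q]\times[q,q_+]$.

They contain a continuum joining $(q,q)$ to another corner of the rectangle. To see this, approximate $y$ by piecewise linear functions equal to $y(q)$ at $q_-,q,q_+$, with distinct smaller values at the other nodes. For these functions the solution set is a compact 1-manifold whose boundary is the four corners. Take a Hausdorff limit of the components starting at $(q,q)$.

The continuum can leave $[a,q]\times[q,b]$ only through $(a,b)$. Its part outside that smaller rectangle, together with $(a,b)$, is therefore connected. All pairs in this part have $s<t$.

Suppose none of them is special. Then all are aligned, and $\mathrm{lk}$ is a nonzero constant on them. At a corner, however, the loop lies at or below the height of $c$, while $\Lambda\setminus\{c\}$ lies strictly above it. There $\mathrm{lk}=0$, a contradiction. ∎

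**Lemma 3.3.** *Let $I$ be an arc with midpoint $m$, and fix $e_3$. Suppose that*

$$h=y(m)-\max_{\partial I}y>0.$$

*For a quarter of the frames with this $e_3$, all $k,\sigma$, and all $0<\delta<h/(200|I|)$, the arc $I$ contains a bump.*

*Proof.* Put $\epsilon=h/(2|I|)$. For $y(m)-h\le u\le y(m)$, let $f(u)$ be the length of the component of $\{y>u\}$ containing $m$, with $f(y(m))=0$. The lower semicontinuous function $u+\epsilon f(u)$ attains its minimum at some $u_0$. Comparing the two ends of the range shows that $u_0<y(m)$.

Let $(a,b)\subset I$ be the component at level $u_0$. For $a<s<b$, raising the level to $\min(y(s),y(m))$ shortens the component by at least $\min(s-a,b-s)$. Minimality gives

$$y(s)-u_0\ge\epsilon\min(s-a,b-s).\tag{3.1}$$

The pair $(a,b)$ is aligned for a quarter of the frames. Take one of these, and put the origin at $\gamma(a)$. The broken line $\Lambda(a,b)$ lies at height $\delta|u|$ over the point

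$$c_u=c+u(\sigma e_1-e_2),\qquad u\in\mathbb R.$$

For $|u|\le20d$, the first coordinate of $c_u$ lies between $d/5$ and $4d/5$. For $|u|>20d$, its second coordinate differs from those of $\gamma(a)$ and $\gamma(b)$ by at least $|u|/2$. So the line $\{c_u\}$ crosses the chord once, transversally, and $c_u$ is at distance more than $|u|/100$ from both ends of the chord.

By (3.1), any point of the arc over $c_u$ has height more than $\epsilon|u|/100\ge\delta|u|$. The vertical surface hanging down from $\Lambda(a,b)$ thus misses the arc and meets the chord once. Hence $\mathrm{lk}(a,b)=\pm1$. ∎

## 3.3 Straightness and Corners

**Proposition 3.4.** *The sums $\sum\Delta(I)$ over families of arcs are bounded. For every $\eta>0$ there is a finite set $F$ such that*

$$\sum D(I)\le\eta$$

*for every family of arcs whose interiors miss $F$.*

*Proof.* Let $h_+$ be the positive part of the number $h$ in Lemma 3.3. It is the support function of a triangle minus that of its base. Cauchy's formula gives

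$$\int_{S^2}h_+\,de_3=\frac\pi2\,|I|\,\Delta(I).$$

Also $h_+\le|I|\sqrt{\Delta(I)}$. Indeed, $\gamma(m)$ lies on an ellipsoid with foci at the ends of the chord, and with semiminor axis at most $|I|\sqrt{\Delta(I)}$.

Bumps in different arcs of a family have different peaks. A special pair serves at most two peaks in Lemma 3.2. So at most $1+2N$ arcs of the family contain bumps. Integrating over the probes supplied by Lemma 3.3 gives

$$\sum\Delta(I)\le C\int_{\{\delta^2\le\sup\Delta(I)\}}(1+N).\tag{3.2}$$

This proves the first assertion.

Choose $\Delta_0>0$ so that the right side is at most $\eta/2$ when $\sup\Delta(I)\le\Delta_0$. Every point has a left and a right neighborhood containing no arc with $\Delta>\Delta_0$. Otherwise continuity of $\Delta$ would give infinitely many disjoint arcs with $\Delta>\Delta_0$. By compactness there is a finite set $F$ such that $\Delta\le\Delta_0$ on all arcs whose interiors miss $F$. Families of these arcs have $\sum\Delta\le\eta/2$.

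Finally, the lengths of the dyadic polygons inscribed in an arc tend to its length. Telescoping gives

$$D(I)=\sum_{j\ge0}2^{-j}\sum_J\Delta(J),$$

where $J$ runs over the $2^j$ equal subarcs of $I$. Sum this over the family. ∎

Let $\nu(I)$ be the supremum of $\sum D(J)$ over families in $I$. It is superadditive. The proposition implies that for every $p$,

$$\nu([p-r,p])\to0,\qquad \nu([p,p+r])\to0\qquad(r\to0).\tag{3.3}$$

**Proposition 3.5.** *If $p$ is not a corner, then $D(I)\to0$ as $I\ni p$ shrinks to $p$. The corners satisfy $\sum\phi_p^2<\infty$.*

*Proof.* Put $u_\pm(r)=(\gamma(p\pm r)-\gamma(p))/r$. By (3.3) their lengths tend to 1. If $u_-(r)+u_+(r)\to0$, then $D([p-r,p+r])\to0$. Since $|I|D(I)$ increases with $I$, the same holds for all arcs shrinking to $p$ and containing it.

Otherwise $(u_-(r_j),u_+(r_j))$ tends to a pair $(u_-,u_+)$ that is not antipodal, for some $r_j\to0$. I claim that every limit $u$ of $u_-(r)$ or $u_+(r)$ lies in the convex cone spanned by $u_-$ and $u_+$.

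Suppose not. Let $u$ be the limit along $r_j'\to0$, and pass to subsequences with $r_j/r_j'\to0$. There is a compact set of directions $e_3$, of positive measure, with

$$e_3\cdot u_\pm<0<e_3\cdot u.$$

By Lemma 3.3, the arc $[p-r_j,p+r_j]$ contains a bump for a set of probes with these directions whose measure is bounded below. One of the points $p\pm r_j'$ is higher than the peak. The special pair from Lemma 3.2 therefore has an endpoint within $r_j'$ of $p$. But by Lemma 3.1 the measure of the probes having such a pair tends to zero. This proves the claim.

The cone contains no antipodal pair. The claim therefore applies to every limit pair, and all limit pairs span the same cone. So there are at most two limit pairs. The limit set is connected, so there is just one, and $p$ is a corner.

At a corner, $\Delta([p-r,p+r])\to1-\cos(\phi_p/2)$. Now apply the first assertion of Proposition 3.4. ∎

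# 4 The Size of the Integrand

Here $\gamma$ is an injective curve with $|\gamma'|\le1$, parametrized by a circle or a line. It may belong to a smooth family $\gamma_\lambda$ whose velocity $\dot\gamma=\partial_\lambda\gamma$ satisfies $|\dot\gamma|\le1$. In that case $|\omega_\Gamma|$ denotes the Euclidean norm of the whole form, including its $d\lambda$ terms, and integrals are taken at fixed $\lambda$. For a single curve, put $\dot\gamma=0$.

## 4.1 A Pointwise Bound

Let $V$ be the vertex set of $\Gamma$. A vertex $v$ has $d_v\in\{1,3\}$ coordinates, and $d_v$ is also its valence. For $A\subset V$, put $d_A=\sum_{v\in A}d_v$, and let $\mathrm{ext}(A)$ be the number of edges leaving $A$.

Lift the leg parameters to $\mathbb R$ by cutting the circle in a largest gap between legs. Then $|s_a-s_b|$ is comparable to the distance on the circle. Define

$$G=\prod_{\text{edges }uv}|x_u-x_v|^{-2},$$

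$$\theta_A=\sum_{\substack{a\neq b\\ \text{legs in }A}}\left(\Big|\gamma'(s_a)-\frac{\gamma(s_b)-\gamma(s_a)}{s_b-s_a}\Big|+|\dot\gamma(s_a)-\dot\gamma(s_b)|\right).$$

**Lemma 4.1.**

1. *If a set $A$ of at least two trivalent vertices has $\mathrm{ext}(A)\le3$, then $\omega_\Gamma=0$.*
2. *Suppose that $A=V$, or that $A$ contains a leg, $|A|\ge2$ and $\mathrm{ext}(A)=1$. Then $|\omega_\Gamma|\le C\,G\,\theta_V\theta_A$.*

Part 1 is [T, Proposition 5.1].

*Proof.* For each edge $uv$, choose two orthonormal vectors perpendicular to $x_u-x_v$, and take the components of $dx_u-dx_v$ along them. These covectors are the rows of a bounded matrix $M$. Up to a constant, $|\omega_\Gamma|$ is $G$ times the product of the $d_V$ singular values of $M$.

The edges inside $A$ give $d_A-\mathrm{ext}(A)$ rows. These involve only $\lambda$ and the $d_A$ coordinates of $A$. Call this submatrix $M_A$.

In part 1, the rows of $M_A$ do not involve $\lambda$, and they kill three translations and a dilation. There are more than $d_A-4$ of them, so they are dependent.

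For part 2, fix a leg $o\in A$. Consider three vectors, with the following components.

| | $\lambda$ | leg $a$ | trivalent vertex $v$ |
|---|---|---|---|
| $X_1$ | $0$ | $1$ | $\gamma'(s_o)$ |
| $X_2$ | $0$ | $s_a-s_o$ | $x_v-x_o$ |
| $X_3$ | $1$ | $0$ | $\dot\gamma(s_o)$ |

Omit $X_3$ and $\lambda$ for a single curve. The motion of the points of $A$ induced by $X_i$ differs from a translation or dilation by at most $C\theta_A|X_i|$. The normalized vectors are uniformly independent, as their $\lambda$ and $s_o$ components show. Thus at most $d_A-2$ singular values of $M_A$ exceed $C\theta_A$.

Taking $A=V$ shows that the two least singular values of $M$ are at most $C\theta_V$. If $\mathrm{ext}(A)=1$, then $M_A$ has $d_A-1$ rows, so some unit combination of them has norm at most $C\theta_A$. The least singular value of $M$ is then at most $C\theta_A$. ∎

From now on, discard the diagrams covered by part 1. Also discard those with just one leg, for which $\theta_V=0$.

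## 4.2 Counting Scales

The *type* $\kappa$ of a configuration is the list of powers of two $r_{uv}$ with

$$r_{uv}\le|x_u-x_v|<2r_{uv},$$

over all pairs of vertices. Its *size* $R$ is the largest $r_{ab}$ between legs. Its *spread* is $\ell=\log_2(\max r_{uv}/\min r_{uv})$. The number of types of given size and spread grows polynomially in $\ell$. Hence

$$\sum_{\kappa\text{ of size }R}2^{-\ell/2}\le C.\tag{4.1}$$

Fix $L\ge1$ and consider two conditions on the curve.

- **(a)$_R$** The preimage of each ball of radius $\rho\le2R$ has measure at most $L\rho$.
- **(b)$_R$** Points of the curve at distance $\rho\le2R$ have parameters at distance at most $L\rho$.

Constants in the rest of this section depend only on $\Gamma$ and $L$.

**Lemma 4.2.** *Assume (a)$_R$. Assume also that $\Gamma$ is connected, or that $\Gamma$ is not split and (b)$_R$ holds. To each type $\kappa$ of size $R$ one can assign an integer $0\le k\le\ell$ and a set $A$ as in Lemma 4.1(2), unchanged by rescaling the type, with these properties.*

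1. *The legs of $A$ have $r_{ab}\le2^{-k}R$.*
2. *For any two legs $a,b$ of $\Gamma$ and any $f\ge0$,*

$$\int_\kappa G\,f(s_a,s_b)\le\frac{C\,2^{k-\ell}}{R\,r_{ab}}\iint_{|\gamma(s)-\gamma(t)|\le2r_{ab}}f(s,t)\,ds\,dt.\tag{4.2}$$

*Proof.* Order the vertices with $a,b$ first, then the other legs, then the trivalent vertices. For $v\neq a$ put $\rho_v=\min_{u<v}r_{uv}$. Once $s_a$ and $s_b$ are fixed, the other coordinates range over a set of measure at most $C\prod_{v\neq a,b}\rho_v^{d_v}$. Since $\rho_b=r_{ab}$, it suffices to prove

$$Q:=\prod_{\text{edges }uv}r_{uv}^{-2}\prod_{v\neq a}\rho_v^{d_v}\le C\,2^{k-\ell}/R.$$

Both sides are homogeneous of degree $-1$, so take $R=1$.

Call an integer $j$ *clear* if no $r_{uv}$ is within a factor $10L$ of $2^j$. Only boundedly many integers are not clear. At a clear level, the relation $r_{uv}\le2^j$ partitions the vertices into *clusters*. For $v\neq a$, we have $\rho_v>2^j$ exactly when $v$ is first in its cluster. Put

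$$\sigma_j=\sum_{\text{clusters }U\text{ with legs}}(1-\mathrm{ext}(U))+\sum_{\text{other clusters }U}(3-\mathrm{ext}(U)).$$

Expand each factor of $Q$ using

$$\log_2r=\#\{j\ge0:r>2^j\}-\#\{j<0:r\le2^j\}.$$

A cluster $U$ has $(d_U-\mathrm{ext}(U))/2$ internal edges. It follows that

$$\log_2Q=\sum_{j<0}\sigma_j+\sum_{j\ge0}(\sigma_j-1)+O(1),$$

with sums over clear levels. When $V$ is a single cluster, $j\ge0$ and $\sigma_j-1=0$.

When there are several clusters, every term of $\sigma_j$ is nonpositive. For a cluster without legs this follows from Lemma 4.1(1), and the term is negative unless the cluster is a single vertex. For a cluster with legs we need $\mathrm{ext}(U)\ge1$. This is immediate for connected $\Gamma$. Under (b)$_R$, the legs of $U$ lie in an arc containing no other legs, so $\mathrm{ext}(U)=0$ would make $\Gamma$ split.

Let $-k$ be the lowest clear negative level with $2^{-k}\ge\min r_{uv}$ and $\sigma_{-k}=0$. Let $A$ be a cluster at that level with at least two vertices. It must contain a leg and have $\mathrm{ext}(A)=1$. If there is no such level, take $k=0$ and $A=V$.

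Every clear level in $[\log_2\min r_{uv},-k)$ or $[0,\log_2\max r_{uv})$ contributes at most $-1$. These ranges contain $\ell-k$ integers, and no clear level contributes positively. ∎

For a set $S$ of parameters, define

$$B_S(h)=\frac1h\sup_{|u|\le h}\int_S\big(|\gamma'(s+u)-\gamma'(s)|^2+|\dot\gamma(s+u)-\dot\gamma(s)|^2\big)\,ds.$$

Write $B$ when $S$ is the whole domain. Let $\int_{\kappa,S}$ denote integration over configurations of type $\kappa$ with all legs in $S$.

Suppose the legs of a set $U$ have $r_{ab}\le\rho$, and (b)$_\rho$ holds. A difference quotient is an average of $\gamma'$, so (4.2) and Minkowski's inequality give

$$\int_{\kappa,S}G\,\theta_U^2\le C\,2^{k-\ell}\,\frac\rho R\,B_S(C\rho).\tag{4.3}$$

Apply this to $U=V$ and $U=A$. Lemma 4.1, Cauchy–Schwarz and $k\le\ell$ now give the estimate we need.

**Proposition 4.3.** *If $\Gamma$ is not split and (a)$_R$, (b)$_R$ hold, then each type of size $R$ satisfies*

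$$\int_{\kappa,S}|\omega_\Gamma|\le C\,2^{-\ell/2}\big(B_S(CR)+B_S(C2^{-k}R)\big).$$

For a single unit-speed curve, $B_S$ is controlled by the numbers $D(I)$. If $\tau_I$ is the mean of $\gamma'$ on $I$, then

$$\frac1{|I|}\int_I|\gamma'-\tau_I|^2=1-|\tau_I|^2\le2D(I).\tag{4.4}$$

Cover $S$ by arcs of length $h$ whose triples fall into boundedly many families, and apply (4.4) to the triples. This gives

$$B_S(h)\le C\sup\sum D(I),\tag{4.5}$$

where the supremum is over families of arcs of length at most $3h$ that meet $S$.

# 5 Nearly Straight Knots

For a primitive weight system $w$, put

$$J_w(\gamma)=w(Z(\gamma))-w(\alpha)\mathrm{Wr}(\gamma).$$

This is a finite combination of integrals of diagrams that are not split. On smooth knots it equals $w(\mathcal Z(\gamma))$.

The *span* of a configuration is the length of the shortest parameter arc containing its legs. Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $J_w^r$ by inserting the factor $\chi_r=\chi(\mathrm{span}/r)$ in each integral.

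**Proposition 5.1.** *There is an absolute constant $\eta_0>0$ with the following property. Suppose a rectifiable knot has $\sum D(I)\le\eta\le\eta_0$ for all families of sufficiently short arcs. Then it is tame, the integrals in $J_w^r(\gamma)$ converge absolutely, and*

$$\limsup_{r\to0}\big|w(\mathcal Z(\gamma))-J_w^r(\gamma)\big|\le C_w\,\eta.$$

*The constant $C_w$ does not depend on the knot.*

*Proof.* Let $\gamma_\lambda$ be the convolution of $\gamma$ with a standard even mollifier supported in $[-\lambda,\lambda]$. Take $\lambda$ small.

By (4.4), on any arc of length $10\lambda$ the derivative $\gamma_\lambda'$ stays within $C\sqrt\eta$ of a unit vector. For longer arcs use $|\gamma_\lambda-\gamma|\le\lambda$. Together these give

$$|\gamma_\lambda(s)-\gamma_\lambda(t)|\ge\tfrac12|s-t|$$

for $|s-t|$ below a bound independent of $\lambda$. More distant parameters have images a definite distance apart. So the $\gamma_\lambda$ are smooth knots and are uniformly bi-Lipschitz. For small $R$ they satisfy (a)$_R$ and (b)$_R$ with an absolute constant $L$.

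*The knot type.* Again by (4.4),

$$|\dot\gamma_\lambda|\le C\sqrt\eta,\qquad|\dot\gamma_\lambda'|\le C\sqrt\eta/\lambda.$$

Extend the velocity to $\mathbb R^3$, coordinate by coordinate, by McShane's formula and truncation. For small $\eta_0$ this gives a vector field, continuous in $\lambda$, with norm at most $1/2$ and Lipschitz constant at most $1/(2\lambda)$.

Flow from $\lambda_0$ towards $0$. The flow maps converge uniformly. Two points initially at distance $d$ are at distance at least $d(\lambda/\lambda_0)^{1/2}$ at time $\lambda$, and afterwards their distance changes by at most $\lambda$. Taking $\lambda$ small shows that the limit map is injective. It is also proper, so it is a homeomorphism. Thus $\gamma$ is ambient isotopic to $\gamma_{\lambda_0}$.

*The estimate.* By (4.5), $B(h)\le C\eta$ for $\gamma$ and all small $h$. The same bound holds for the family $\gamma_\lambda$, because $\gamma_\lambda'$ and $\dot\gamma_\lambda$ are convolutions of $\gamma'$ with kernels of mass at most 1. We pass from $J_w(\gamma_r)=w(\mathcal Z(\gamma))$ to $J_w^r(\gamma)$ in three steps.

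First, $\|\gamma_r''\|_2^2\le C\eta/r$. So the single curve $\gamma_r$ has $B(h)\le C\eta h/r$. Summing Proposition 4.3 over sizes at most $2r$ gives

$$|J_w(\gamma_r)-J_w^r(\gamma_r)|\le C\eta.$$

Second, apply Stokes' theorem to $\chi_r\omega_\Gamma$ along the isotopy $\epsilon\le\lambda\le r$. On an anomalous face of a diagram that is not split, all the vertices collide, and $\chi_r=0$. The other faces cancel by (Z2). Hence

$$|J_w^r(\gamma_r)-J_w^r(\gamma_\epsilon)|\le C\sum_\Gamma\int|d\chi_r\wedge\omega_\Gamma|\le C\eta.$$

For the last inequality, note that $|d\chi_r|\le C/r$ and that $\lambda$ ranges over an interval of length less than $r$. Only boundedly many sizes occur, so Proposition 4.3 and (4.1) apply.

Third, $J_w^r(\gamma_\epsilon)\to J_w^r(\gamma)$ as $\epsilon\to0$. Indeed, finitely many sizes occur. Proposition 4.3, now with constants depending on $\gamma$, shows that types of large spread contribute uniformly little, for $\gamma$ as well as for $\gamma_\epsilon$. On the remaining configurations the integrands are bounded and converge almost everywhere. ∎

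# 6 Corners and Cusps

**Proposition 6.1.** *Let $\gamma$ be $n$-integrable, with $n\ge2$. Let $0<\eta\le1/2$, and let $F$ be as in Proposition 3.4. For small $\zeta>0$ there are $n$-integrable knots $\tilde\gamma_\zeta$, ambient isotopic to $\gamma$, with these properties.*

1. *Each $\tilde\gamma_\zeta$ has $\sum D(I)\le2\eta$ for families of sufficiently short arcs.*
2. *Through degree $n$,*

$$\lim_{\zeta\to0}Z(\tilde\gamma_\zeta)=Z(\gamma)\prod_{\text{corners }p\in F}Z(W_{\phi_p}).$$

The proof occupies this section. Constants may depend on $\gamma$ and $F$, but not on $\zeta$.

## 6.1 Fitting the Model

Let $p\in F$ be a corner of angle $\phi$. We need parameters $a<p<b$, tending to $p$, such that after a rigid motion depending on $\zeta$,

$$\zeta^{-1}\gamma(a-\zeta s)\to W_\phi(-1-s),\qquad \zeta^{-1}\gamma(b+\zeta s)\to W_\phi(1+s),\tag{6.1}$$

locally uniformly for $s\ge0$. We also need the two arms beyond $a$ and $b$, in a fixed neighborhood of $p$, to stay at least $c\zeta$ apart.

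**Case 1: $\phi<\pi$.** The two rays of $W_\phi$ lie on lines that meet, at a distance $g$ from $W_\phi(\pm1)$. Take $a=p-g\zeta$ and $b=p+g\zeta$. Both requirements follow from the existence of the one-sided derivatives.

**Case 2: $\phi=\pi$.** Let $g$ be the distance between the parallel rays of $W_\pi$. Among the pairs $a\le p\le b$ in a fixed small neighborhood with $|\gamma(a)-\gamma(b)|\le g\zeta$, choose one with $b-a$ largest. Its distance is exactly $g\zeta$, and the arms beyond it are at least that far apart. Since $p$ is a cusp,

$$a,b\to p,\qquad \frac{b-p}\zeta\to\infty,\qquad\frac{p-a}{b-p}\to1.$$

For $\zeta\le\rho\le b-p$, consider the angle between $\gamma(a-\rho)-\gamma(a)$ and $\gamma(b+\rho)-\gamma(b)$. It tends to zero when $\rho$ is comparable to $b-p$. I claim that it also tends to zero for $\rho=\zeta$.

If not, then by continuity it takes a fixed value in $(0,\pi)$ along a sequence of scales $\rho=o(b-p)$. By (3.3), the two strands rescaled by $1/\rho$ subconverge to nonparallel lines. For a fixed open set of directions, the projections of the strands must then cross. So arbitrarily small neighborhoods of $p$ carry a definite amount of the absolute Gauss integral. This contradicts its convergence and proves the claim.

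At scale $\zeta$ the arms therefore subconverge to parallel rays pointing the same way. Their endpoints are at distance $g$, and no two of their points are closer. This gives (6.1).

## 6.2 Inserting the Arc

Put $\nu_0=\nu([b,b+2\zeta])$, which tends to zero by (3.3). The function $\Phi(s)=\nu([b,s])$ is nondecreasing, and

$$\nu([s,s+h])\le\Phi(s+h)-\Phi(s).$$

By the weak type maximal inequality for $d\Phi$, we may move $b$ outwards by $O(\sqrt{\nu_0}\,\zeta)$ so that

$$\nu([b,b+h])\le\sqrt{\nu_0}\,h/\zeta\qquad(0<h\le\zeta).\tag{6.2}$$

By (4.4), the means of $\gamma'$ on $[b,b+2^{-j}\zeta]$ now converge geometrically to a unit vector $T_b$, and

$$\frac1h\int_b^{b+h}|\gamma'-T_b|^2\le C\sqrt{\nu_0}\,h/\zeta.\tag{6.3}$$

Treat $a$ in the same way. These moves preserve (6.1). By (6.3), the vectors $T_a,T_b$ approach the tangents of the model.

Replace $\gamma([a,b])$ by a smooth arc with the same endpoints and with end tangents $T_a,T_b$. Choose it so that its rescaling converges in $C^2$ to $W_\phi|_{[-1,1]}$. Do this at every corner in $F$, using the same $\zeta$, and parametrize the result $\tilde\gamma_\zeta$ by arclength.

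The curve $\tilde\gamma_\zeta$ consists of boundedly many uniformly bi-Lipschitz arcs, so it satisfies (a)$_R$ for all $R$. By (6.1), the separation of the arms and Proposition 3.5, it is a knot and satisfies (b)$_R$ for $R\le c\zeta$. The constant $L$ is independent of $\zeta$.

The new arcs have curvature $O(1/\zeta)$. Together with (6.2) and (6.3), this gives, for $R\le c\zeta$,

$$\sum D(I)\le CR/\zeta\tag{6.4}$$

for families of arcs of length $O(R)$ within $O(R)$ of the new arcs. Short arcs containing a remaining point of $F$ have small $D$, by Proposition 3.5. The other arcs contribute at most $\eta$. This proves assertion 1. By (4.5) it also gives $B(h)\le C$ for $h=O(\zeta)$.

## 6.3 The Limit

Let $\Gamma$ be connected. Call a configuration *new* if it has a leg on a new arc, and *old* otherwise. I claim that for each type $\kappa$ of size $R$,

$$\int_{\kappa,\ \mathrm{new}}|\omega_\Gamma|\le C\,2^{-\ell/2}\min\big(R/\zeta,\ (\zeta/R)^{1/2}\big).\tag{6.5}$$

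For $R\le c\zeta$ this follows from Proposition 4.3, (4.5) and (6.4).

For larger $R$, take $f$ in (4.2) to be the indicator that $s_a$ lies on a new arc. This gives

$$\int_{\kappa,\ \mathrm{new}}G\le C\,2^{k-\ell}\zeta/R.$$

If $2^{-k}R>c\zeta$, the right side is at most $C2^{k/2-\ell}(\zeta/R)^{1/2}$, and we use $|\omega_\Gamma|\le CG$. If $2^{-k}R\le c\zeta$, then (4.3) gives $\int_\kappa G\theta_A^2\le C2^{-\ell}$. Cauchy–Schwarz and $|\omega_\Gamma|\le CG\theta_A$ give the same bound as before. Since $k\le\ell$, this proves (6.5).

The bound (6.5) is summable over all types. The old configurations are configurations on $\gamma$. So the connected integrals on $\tilde\gamma_\zeta$ converge absolutely through degree $n$. A disconnected absolute integral is bounded by the product of those of its components. Hence $\tilde\gamma_\zeta$ is $n$-integrable.

The same estimate applies to $W_\phi$, with $\zeta=1$ and new arc $[-1,1]$. On old configurations of $W_\phi$ the form vanishes, since a dilation or translation preserves the lines containing the rays. So the integrals in $Z(W_\phi)$ converge absolutely.

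Now let $\zeta\to0$. The old part of the signed measure $\omega_\Gamma$ tends to the measure for $\gamma$, by dominated convergence. Near each corner, the rescaled curves tend locally uniformly to $W_\phi$. All have unit speed, so their derivatives converge in $L^2_{\mathrm{loc}}$. By (6.5), rescaled types of very small size, very large size or large spread carry uniformly little mass. On the rest the integrands are bounded and converge in measure. So the rescaled new part at this corner tends in total variation to the measure for $W_\phi$.

For a general diagram, sort its components according to whether they are old or new, and the new ones by corner. In the limit, the legs belonging to one corner are consecutive, because the old measure gives no mass to a leg exactly at $p$. Inserting a diagram at a point of the circle is the connected sum. Summing with the weights $1/|\mathrm{Aut}\,\Gamma|$ gives assertion 2.

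## 6.4 The Knot Type

For almost every direction, the projection of $\gamma$ identifies only finitely many pairs of parameters, and none involves a point of $F$. So there is a set of directions of positive measure with the following uniform property. Around each projected corner, a disc of fixed radius meets the projection only in an arc free of multiple points.

Since $W_\phi$ is planar, Section 6.3 shows that the absolute Gauss integral over new configurations tends to zero. For small $\zeta$, one of our directions therefore has no multiple point on a new arc.

In that direction, each replacement changes one simple arc of the projection into another, within such a disc. The two arcs agree near their ends and are homotopic in the complement of the rest of the projection. They are therefore ambient isotopic there [E]. Lift this plane isotopy to $\mathbb R^3$, and adjust the heights over the arc by a vertical shear. This carries $\gamma$ to $\tilde\gamma_\zeta$ and completes the proof of Proposition 6.1. ∎

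# 7 Assembling the Pieces

## 7.1 Proof of Theorem 1

Take a small $\eta$, and let $F$ be any finite set containing the one given by Proposition 3.4. The knots $\tilde\gamma_\zeta$ satisfy Proposition 5.1 with $2\eta$ in place of $\eta$. So they are tame, and hence so is $\gamma$.

Let $w$ be primitive of degree at most $n$. Since $\tilde\gamma_\zeta$ is $n$-integrable, the cutoff in Proposition 5.1 can be removed:

$$|w(\mathcal Z(\gamma))-J_w(\tilde\gamma_\zeta)|\le2C_w\eta.$$

Let $\zeta\to0$. Proposition 6.1 and $\mathrm{Wr}(W_\phi)=0$ give

$$\Big|\,w(\mathcal Z(\gamma))-J_w(\gamma)-\sum_{\text{corners }p\in F}w(Z(W_{\phi_p}))\Big|\le2C_w\eta.$$

This holds for every small $\eta$ and all sufficiently large finite $F$. The sum over corners therefore converges unconditionally, hence absolutely, to $w(\mathcal Z(\gamma))-J_w(\gamma)$. By (Z3) this is the formula of the theorem. Proposition 3.5 gives $\sum\phi_p^2<\infty$.

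It remains to see that the corner factors cannot cancel. In degree 2, only the tripod contributes on a plane curve, and its class is a nonzero primitive element. With apex $x$, its integrand is a fixed nonzero multiple of

$$\frac{\det\big(W_\phi'(s_i)\times(x-W_\phi(s_i))\big)_{i=1,2,3}}{\prod_i|x-W_\phi(s_i)|^3}.$$

The numerator is the square of the height of $x$, times the determinant of the homogeneous coordinates of the three tangent lines. It vanishes if two of the lines coincide. Three distinct tangent lines of a smooth convex curve are never concurrent, even at infinity. So the determinant is nonzero on the connected set

$$s_1<s_2<s_3,\qquad|s_2|<1,\qquad0<\phi\le\pi,$$

and zero for the other ordered triples. The degree 2 terms of the $Z(W_\phi)$ are thus nonzero and all of one sign. Their degree 1 terms vanish. The product can equal 1 only if it is empty. ∎

## 7.2 Proof of Theorem 2

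A knot of finite Möbius energy is bi-Lipschitz [FHW]. By Blatt's theorem [B1], an embedded unit-speed closed curve has finite energy exactly when $\gamma'\in H^{1/2}$. In terms of the $L^2$ modulus of continuity, this says

$$\sum_{j\ge0}B(2^{-j})<\infty.$$

For connected $\Gamma$, sum Proposition 4.3 first over all rescalings of a given type, and then use (4.1). The result is finite. Disconnected diagrams are bounded by products as before. A corner would keep $B(h)$ bounded away from zero, so there is none. For a $C^{1,\beta}$ knot, $B(h)\le Ch^{2\beta-1}$, which is summable when $\beta>1/2$. This proves part 1.

On a semialgebraic knot, the direction map of each diagram is semialgebraic, and its source and target have equal dimension. Almost every fiber is finite, and the finite fibers have bounded cardinality. The area formula gives part 2.

For part 3, take a unit-speed plane arc with tangent angle

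$$\psi(s)=\epsilon\sum_{j\ge1}2^{-j/2}\cos(2^{j+1}\pi s),\qquad0\le s\le2,$$

where $\epsilon$ is small. Close it up to a $C^{1,1/2}$ knot. For $h=2^{-j-1}$, Parseval's identity gives

$$\int_0^1|\psi(s+h)-\psi(s)|^2\,ds\ge4\epsilon^2h.$$

So $B(h)$ does not tend to zero. But Propositions 3.4 and 3.5, with (4.5), show that $B(h)\to0$ on every $2$-integrable knot without corners. This knot is therefore not $2$-integrable. ∎
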